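\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\alt}{\textup{\sf A}}
\newcommand{\sym}{\textup{\sf S}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\Sym}{\textup{Sym}}
\newcommand{\Irr}{\textup{Irr}}
\newcommand{\fpr}{\textup{fpr}}
\newcommand{\eoc}{{\hfill $\Box$}}

\begin{document}

\title[Base size of quasiprimitive groups]{Pyber's base size bound for\\ quasiprimitive permutation groups, and\\ intersections of subgroups of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

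\begin{abstract}
We prove that a quasiprimitive permutation group $G$ of degree $n$ has a base of size $O(\log|G|/\log n)$. This is best possible up to the constant. It extends the solution of Pyber's conjecture from primitive groups to all groups with a transitive minimal normal subgroup. The main step concerns arbitrary subgroups of a nonabelian finite simple group $T$: if the product of their indices is at least a fixed power of $|T|$, then they have conjugates which intersect trivially. We also determine, up to a constant factor, the base size of every transitive direct product of nonabelian simple groups, and we bound the composition length of a subgroup in terms of its index.
\end{abstract}

\maketitle
\begin{center}{\sc\tiny MSC 2020 Classification: 20B05, 20B15, 20D06, 20C33}\end{center}

\section{Introduction}

A \emph{base} for a permutation group $G$ is a set of points whose pointwise stabiliser is trivial, and the \emph{base size} $b(G)$ is the least size of a base. An element is determined by its effect on a base, so a group of degree $n$ satisfies $b(G)\ge\log|G|/\log n$. (All groups are finite, and logarithms are to the base $2$.) Pyber~\cite{Pyb} conjectured in 1993 that for primitive groups this lower bound has the right order of magnitude. The proof was completed by Duyan, Halasi and Mar\'oti~\cite{DHM}.

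Reductions by normal subgroups, such as those used for symmetric graphs, lead to wider classes than the primitive groups. Glasby, Praeger, Rosa and Verret~\cite{GPRV} showed that the logarithmic bound on the composition length of a primitive group persists in these classes, and asked how far it extends. We consider the same question for Pyber's bound, where the usual passage to a primitive quotient is of no help. Subsection~\ref{sub:context} explains why, compares our results with earlier work, and lists some open problems.

\begin{definition}
Let $G$ be a nontrivial transitive permutation group.
\begin{itemize}
\item $G$ is \emph{quasiprimitive} if it has no nontrivial intransitive normal subgroup.
\item $G$ is \emph{innately transitive} if it has a transitive minimal normal subgroup~\cite{BP}.
\item $G$ is \emph{semiprimitive} if all its intransitive normal subgroups are semiregular.
\end{itemize}
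Primitive groups are quasiprimitive, and quasiprimitive groups are innately transitive.
\end{definition}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that every quasiprimitive, or more generally innately transitive, permutation group $G$ of degree $n$ satisfies
\[
 \frac{\log|G|}{\log n}\le b(G)\le C\,\frac{\log|G|}{\log n}.
\]
\end{theorem}

Every nontrivial transitive action of a simple group is quasiprimitive. So Theorem~\ref{main} involves all subgroups of all simple groups, and not only the maximal ones. For simple groups we prove more, since the subgroups need not be conjugate to one another.

\begin{theorem}\label{simple}
There is an absolute constant $C_1$ with the following property. If $H_1,\dots,H_r$ are subgroups of a nonabelian simple group $T$ and
\[
 \prod_{i=1}^r|T:H_i|\ge|T|^{C_1},
\]
then $H_1^{g_1}\cap\dots\cap H_r^{g_r}=1$ for some $g_1,\dots,g_r\in T$.
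\end{theorem}

Conversely, the conclusion forces $\prod_i|T:H_i|\ge|T|$, so only the value of $C_1$ can be improved. It follows that in any faithful action of $T$ the base size has order of magnitude $\log|T|/\log m$, where $m$ is the length of a longest orbit.

A point stabiliser in a direct product of simple groups may link the factors in complicated ways. The next theorem shows that these links change the base size by a bounded factor at most.

\begin{theorem}\label{semisimple}
There is an absolute constant $C_2$ with the following property. Let $N=T_1\times\dots\times T_k$ be a transitive permutation group, where the $T_i$ are nonabelian simple groups, and let $n_i$ be the common length of the $T_i$-orbits. Then
\[
 \beta\le b(N)\le C_2\,\beta,\qquad\text{where }\ \beta=\max_i\frac{\log|T_i|}{\log n_i}.
\]
\end{theorem}

All three theorems depend on the classification of the finite simple groups. For groups of Lie type we also use the character bounds of Larsen and Tiep~\cite{LT}. Affine primitive groups are not treated afresh; for them we quote~\cite{DHM}.

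\subsection{Context, discussion, and more results}\label{sub:context}

Pyber's conjecture was proved one O'Nan--Scott type at a time. Liebeck and Shalev~\cite{LS99} dealt with the non-standard actions of almost simple groups, and Benbenishty with the standard ones (see~\cite{BS}). Fawcett~\cite{Faw} treated diagonal type, and Burness and Seress~\cite{BS} treated product and twisted wreath type. After work by several authors, the affine case was finished in~\cite{DHM}. Halasi, Liebeck and Mar\'oti~\cite{HLM} then obtained $b(G)\le2\log|G|/\log n+24$. These results all assume that a point stabiliser is a maximal subgroup.

A quasiprimitive group acts faithfully and primitively on any system of maximal blocks. Hence an upper bound which increases with the degree passes from primitive to quasiprimitive groups, and this is how composition length is handled in~\cite{GPRV}. Bounds in terms of the degree on the order and base size of quasiprimitive and semiprimitive groups are given by Praeger and Shalev~\cite{PS} and by Morgan, Praeger and Rosa~\cite{MPR}. Pyber's bound, however, \emph{decreases} as the degree of a given group grows. There are quasiprimitive groups of base size $2$ all of whose primitive quotients have arbitrarily large base size (Example~\ref{ex:tuples}). We know of no earlier proof of Theorem~\ref{main}, even for simple $G$.

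Tuples of subgroups having conjugates with trivial intersection are called \emph{regular} by Anagnostopoulou-Merkouri and Burness~\cite{AB}. They, and Burness and Wang~\cite{BW}, obtain precise results for particular families of subgroups. Theorem~\ref{simple} places no restriction on the subgroups, but its constant is not explicit. It is an analogue for intersections of the Liebeck--Nikolov--Shalev conjecture on products of conjugate subsets, whose proof~\cite{GLPS,Lif} also uses character bounds.

To pass from Theorem~\ref{simple} to Theorem~\ref{semisimple} we need to control the composition factors of an arbitrary subgroup. Write $c(X)$ for the composition length of a group $X$, and $a(X)$ for the product of the orders of its abelian composition factors.

\begin{theorem}\label{factors}
There is an absolute constant $A\ge1$ such that the following hold whenever $H$ is a subgroup of index $n$ in a group $G$.
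\begin{enumerate}[{\rm (a)}]
\item $a(H)\le a(G)\,n^A$.
\item $|c(H)-c(G)|\le A\log n$.
\item If $n>1$, then $c(G)\le c(S)+\frac83\log n-\frac43$ for some subnormal subgroup $S$ of $G$ contained in $H$.
\end{enumerate}
\end{theorem}

Only part (a) is needed for the theorems above. Part (c) is a short deduction from \cite[Theorem 1.3]{GPRV}, and it gives one answer to \cite[Problem 1.6]{GPRV}: a family of transitive groups has composition length $O(\log n)$ if and only if the same is true of the subnormal subgroups which fix a point. In particular, the sharp bound for primitive groups holds whenever no nontrivial subnormal subgroup fixes a point. Pyber's bound fails under that hypothesis (Example~\ref{ex:fail}).

For semiprimitive groups we obtain only a partial result (Remark~\ref{rem:semi}).

\begin{question}
\begin{enumerate}[{\rm (a)}]
\item Does the bound of Theorem~\textup{\ref{main}} hold for all semiprimitive groups?
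\item Is $b(G)\le2\log|G|/\log n+O(1)$ for quasiprimitive groups $G$?
\end{enumerate}
\end{question}

\section{Preliminaries}

We first state the results that we quote. The number of conjugacy classes of a group $X$ is denoted by $k(X)$. The \emph{distinguishing number} $d(P)$ of a permutation group $P$ is the least number of colours in a colouring of the points which is preserved only by the identity of $P$.

\begin{lemma}\label{lie}
There is a constant $\varepsilon$ with $0<\varepsilon\le1$ such that the following hold for every simple group $T$ of Lie type over $\mathbb F_q$, of untwisted rank $\ell$.
\begin{enumerate}[{\rm (a)}]
\item $|\chi(x)|\le\chi(1)^{1-\varepsilon\log|x^T|/\log|T|}$ for all $\chi\in\Irr(T)$ and $x\in T$.
\item $\sum_{\chi\in\Irr(T)}\chi(1)^{-2}\le2$, provided that $|T|$ is sufficiently large.
\item $k(T)\le(6q)^\ell$, and every proper subgroup of $T$ has index at least $q^{\varepsilon\ell}$.
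\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is \cite[Theorem A]{LT}, and (b) follows from \cite[Theorem 1.1]{LS05}. For (c), see \cite{LP} and the Landazuri--Seitz bounds in \cite[\S5.3]{KL}.
\end{proof}

\begin{lemma}\label{known}
Let $G$ be a transitive group of degree $n$. The implied constants below are absolute.
\begin{enumerate}[{\rm (a)}]
\item If $G$ is primitive and $n>1$, then $b(G)=O(\log|G|/\log n)$.
\item $d(G)\le48|G|^{1/n}$.
\item If $G$ is primitive and nonabelian simple, then either $b(G)=O(1)$, or $G$ is an alternating group acting on subsets or partitions, or $G$ is a classical group in a subspace action.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are proved in \cite{DHM}, and (c) in \cite{LS99}.
\end{proof}

In a \emph{subspace action}, a point stabiliser is either the stabiliser of a subspace of the natural module, or an orthogonal subgroup of a symplectic group in characteristic $2$. We also use the fact that every simple group is generated by two elements~\cite{AG}.

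\begin{lemma}\label{bochert}
If $D\le\sym_m$ contains no $3$-cycle, then $|D|\le m^{m/2}$, and each element of $D$ has at most $2^{m/2}m^{m/4}$ square roots in $D$.
\end{lemma}

\begin{proof}
The first assertion is due to Bochert, and we recall his argument. Suppose that a base $\Delta$ of least size has more than $m/2$ points. Its complement is not a base, so some $g\ne1$ in $D$ has support inside $\Delta$. Let $\omega$ be a point moved by $g$. Some $h\ne1$ in $D$ fixes $\Delta\setminus\{\omega\}$ pointwise, and $h$ must move $\omega$. The supports of $g$ and $h$ then meet in exactly one point, so $[g,h]$ is a $3$-cycle. This contradiction gives $|D|\le m^{m/2}$.

By the Frobenius--Schur formula and the Cauchy--Schwarz inequality, an element of $D$ has at most $\sum_{\chi\in\Irr(D)}\chi(1)\le(k(D)|D|)^{1/2}$ square roots in $D$. Finally, $k(D)\le2^{m-1}$ by \cite{LP}.
\end{proof}

\begin{lemma}\label{translate}
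Let $N$ be a normal subgroup of $G\le\Sym(\Omega)$, let $\Lambda$ be a base for $N$, and let $x\in N$. If $g\in G$ fixes $\Lambda\cup\Lambda^x$ pointwise, then $g$ commutes with $x$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$ we have $\lambda^{g^{-1}xg}=\lambda^{xg}=\lambda^x$. So the elements $g^{-1}xg$ and $x$ of $N$ agree on a base, and hence are equal.
\end{proof}

The last lemma is a weighted form of the majority colouring theorem of Kreutzer, Oum, Seymour, van der Zypen and Wood~\cite{KOSZW}. The proof is theirs.

\begin{lemma}\label{majority}
Let $v_{ij}\ge0$ be given for all distinct $i,j\in\{1,\dots,k\}$. Then $\{1,\dots,k\}$ has a partition into at most four parts such that, for each part $I$ and each $i\in I$,
\[
 \sum_{j\notin I}v_{ij}\ge\frac12\sum_{j\ne i}v_{ij}.
\]
\end{lemma}

\begin{proof}
Colour $1,\dots,k$ in turn with two colours, choosing the colour of $i$ so that at least half of $\sum_{j<i}v_{ij}$ comes from indices $j$ of the other colour. Make a second such colouring in the reverse order, for the sums $\sum_{j>i}v_{ij}$. The common refinement of the two colourings has the required property.
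\end{proof}

\section{Proof of Theorem~\ref{factors}}

\begin{proof}[Proof of Theorem~\ref{factors}]
Let $f$ denote either $c$ or $\log a$. In both cases $f(X)=f(Y)+f(X/Y)$ when $Y$ is normal in $X$. We first find an absolute constant $A\ge1$ such that
\begin{equation}\label{E1}
 f(M)\le A\log|T:M|
\end{equation}
for every maximal subgroup $M$ of a nonabelian simple group $T$. Put $t=|T:M|$. It suffices to show that $a(M)\le t^{O(1)}$ and that $M$ has $O(\log t)$ nonabelian composition factors. We apply Lemma~\ref{known}(c) to the action of $T$ on the cosets of $M$.

{\sc Case 1. Bounded base size.}\quad Here $|M|\le t^{O(1)}$, and both claims follow. \eoc

{\sc Case 2. Subsets and partitions.}\quad Note that $a(\sym_j)\le24$ for all $j$. If $M$ stabilises a subset, then it is normal in a product of two symmetric groups, and both claims are clear. Otherwise $M$ is normal in $\sym_u\wr\sym_v$, where $u,v\ge2$. Then $a(M)\le24^{v+1}$ and $M$ has at most $v+1$ nonabelian composition factors. There are at least $v!$ partitions into $v$ parts of size $u$, so $t\ge v!\ge2^{v-1}$, and the claims follow. \eoc

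{\sc Case 3. Subspace actions.}\quad Let $T$ be defined over $\mathbb F_q$. If $M$ is parabolic, let $Q$ be its unipotent radical, and otherwise let $Q=1$. The opposite unipotent radical meets a parabolic subgroup trivially, so $|Q|\le t$. By \cite[\S\S4.1, 4.8]{KL}, the group $M/Q$ has a normal subgroup of index at most $q^{O(1)}$ which is a central quotient of a product of at most two groups of type $\mathrm{SL}$, $\mathrm{SU}$, $\mathrm{Sp}$ or $\Omega$, over $\mathbb F_q$ or $\mathbb F_{q^2}$. Each such group $X$ has at most two nonabelian composition factors and satisfies $a(X)\le q^{O(1)}$. As $q\le t^{O(1)}$ by Lemma~\ref{lie}(c), the claims follow. \eoc

This proves \eqref{E1}. We now show, by induction on $|G|$, that
\begin{equation}\label{E2}
 f(H)\le f(G)+A\log|G:H|\qquad\text{and}\qquad c(G)\le c(H)+\log|G:H|.
\end{equation}
We may assume that $H<G$. If $G$ has a proper nontrivial normal subgroup $N$, we add the inequalities for $H\cap N\le N$ and for $HN/N\le G/N$, using $|G:H|=|N:H\cap N|\,|G:HN|$. So let $G$ be simple. The second inequality is then clear, and so is the first if $G$ is abelian. If $G$ is nonabelian, choose a maximal subgroup $M$ containing $H$. Induction and \eqref{E1} give
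\[
 f(H)\le f(M)+A\log|M:H|\le A\log|G:H|.
\]
This proves \eqref{E2}, and hence parts (a) and (b).

For (c) we use induction on $n$. Let $M$ be a maximal subgroup of $G$ containing $H$, and let $N$ be its core. Then $G/N$ is a primitive group of degree $|G:M|$, so
\[
 c(G)\le c(N)+\tfrac83\log|G:M|-\tfrac43
\]
by \cite[Theorem 1.3]{GPRV}. If $N\le H$, take $S=N$. Otherwise $1<|N:H\cap N|\le|M:H|<n$. By induction, $H\cap N$ contains a subnormal subgroup $S$ of $N$ with $c(N)\le c(S)+\frac83\log|M:H|$, and this $S$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{simple}}

Let $T$ be a nonabelian simple group. The \emph{weight} of a subgroup $H$ is
\[
 w(H)=\frac{\log|T:H|}{\log|T|}\in[0,1],
\]
and the weight of a family of subgroups is the sum of their weights. The hypothesis of Theorem~\ref{simple} says that the family $H_1,\dots,H_r$ has weight at least $C_1$. For $x\in T$ put
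\[
 \fpr(x,H)=\frac{|x^T\cap H|}{|x^T|}.
\]
This is the proportion of cosets of $H$ fixed by $x$. It is also the probability that $x\in H^g$ for a uniformly random $g\in T$.

\begin{lemma}\label{fpr}
If $T$ is of Lie type and $|T|$ is sufficiently large, then
\[
 \fpr(x,H)\le|x^T|^{-\varepsilon w(H)/8}\qquad\text{for all $H\le T$ and $x\in T$.}
\]
\end{lemma}

\begin{proof}
We may assume that $n=|T:H|>1$. Then $|T|\le n!$, so we may also assume that $n\ge3^8$. Let $\sum_\chi m_\chi\chi$ be the permutation character of $T$ on the cosets of $H$. We have $m_\chi\le\chi(1)$ and $\sum_\chi m_\chi\chi(1)=n$. Separating the characters according to whether or not $\chi(1)\le n^{1/4}$, and using Lemma~\ref{lie}(b), we obtain
\[
 \sum_\chi m_\chi\le n^{3/4}\sum_\chi\chi(1)^{-2}+\frac{n}{n^{1/4}}\le3n^{3/4}\le n^{7/8}.
\]
Put $\delta=\varepsilon\log|x^T|/\log|T|$, so that $0\le\delta\le1$. The numbers $m_\chi\chi(1)/n$ sum to $1$, and the function $y\mapsto y^\delta$ is concave. Hence Lemma~\ref{lie}(a) gives
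\[
 \fpr(x,H)\le\sum_\chi\frac{m_\chi\chi(1)}{n}\,\chi(1)^{-\delta}
 \le\Bigl(\sum_\chi\frac{m_\chi}{n}\Bigr)^{\delta}\le n^{-\delta/8}=|x^T|^{-\varepsilon w(H)/8}.\qedhere
\]
\end{proof}

For alternating groups, independent random conjugates do not suffice (Example~\ref{ex:tuples}). We alternate random choices with deliberate ones. The first stage removes the $3$-cycles.

\begin{lemma}\label{nothree}
Let $T=\alt_m$ with $m$ sufficiently large. The members of any family of subgroups of weight at least $130$ have conjugates whose intersection contains no $3$-cycle.
\end{lemma}

\begin{proof}
For $H\le T$, join two points if they are both moved by some $3$-cycle in $H$, and let $\Pi(H)$ be the partition into connected components. Then $H$ contains the alternating group on each part. Let the parts have sizes $m_1,\dots,m_s$, and put
\[
 h(H)=\sum_{j=1}^s\frac{m_j}{m}\log\frac{m}{m_j}.
\]
The multinomial coefficient $R=m!/(m_1!\cdots m_s!)$ satisfies $2^{s-1}\le s!\le R\le2^{mh(H)}$. Therefore $|T:H|\le2^{s-1}R\le2^{2mh(H)}$. Since $\log|T|\ge\frac12m\log m$ for large $m$, it follows that
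\begin{equation}\label{E3}
 h(H)\ge\tfrac14\,w(H)\log m.
\end{equation}

Now let $H_1,\dots,H_r$ be a family of weight at least $64$, and put $\mu=\sum_ih(H_i)$. By \eqref{E3}, $\mu\ge16\log m$. Choose $g_1,\dots,g_r\in T$ independently and uniformly at random, and fix a point $\omega$. Let $\Delta_i$ be the part of $\Pi(H_i^{g_i})$ containing $\omega$, and let $Z_i=\log(m/|\Delta_i|)$. The $Z_i$ are independent, they lie in $[0,\log m]$, and $Z_i$ has mean $h(H_i)$. So $Z=\sum_iZ_i$ has mean $\mu$ and variance at most $\mu\log m$. By Chebyshev's inequality,
\[
 \Pr(Z<\mu/2)\le\frac{4\log m}{\mu}\le\frac14.
\]

Condition on the points $\omega^{g_i^{-1}}$, which determine the $Z_i$. As $T$ is $2$-transitive, a given point other than $\omega$ lies in every $\Delta_i$ with probability
\[
 \prod_i\frac{|\Delta_i|-1}{m-1}\le2^{-Z},
\]
which is at most $m^{-8}$ when $Z\ge\mu/2$. Hence the probability that $\omega$ is moved by a $3$-cycle in $\bigcap_iH_i^{g_i}$ is at most $\frac14+m^{-7}<\frac12$. Thus, for some choice of the $g_i$, all the $3$-cycles in $\bigcap_iH_i^{g_i}$ are supported in one set of size less than $m/2$.

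Each subgroup has weight at most $1$, so a family of weight at least $130$ splits into two families of weight at least $64$. Apply the above to both, and then conjugate the second intersection so that the two sets are disjoint. No $3$-cycle lies in both intersections.
\end{proof}

\begin{lemma}\label{largesupport}
Let $T=\alt_m$ with $m$ sufficiently large, and let $D\le T$ contain no $3$-cycle. If $x\in T$ has fewer than $m/100$ fixed points, then $\fpr(x,D)\le m^{-m/100}$.
\end{lemma}

\begin{proof}
Let $x$ have $z$ cycles, counting fixed points. An element of the centraliser of $x$ is determined by the images of one point from each cycle. Hence $|x^T|\ge|T|/m^z=m^{m-z-o(m)}$. If $z\le0.48m$, then Lemma~\ref{bochert} gives
\[
 \fpr(x,D)\le|D|/|x^T|\le m^{-0.02m+o(m)},
\]
as required.

Suppose that $z>0.48m$. Let $x$ have $f$ fixed points, and let $t$ points lie in cycles of length at least $3$. Then
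\[
 0.48m<z\le f+\frac{m-f-t}{2}+\frac t3<0.505m-\frac t6.
\]
Thus $t<0.15m$ and $|x^T|\ge m^{0.495m-o(m)}$. The square of any conjugate of $x$ moves exactly $t$ points, and at most $2^mm^{0.15m}$ permutations do so. Counting their square roots in $D$ by Lemma~\ref{bochert}, we find that $|x^T\cap D|\le m^{0.4m+o(m)}$. The result follows.
\end{proof}

\begin{lemma}\label{finish}
Let $T=\alt_m$ with $m$ sufficiently large. Any $60600$ subgroups of $T$ without $3$-cycles have conjugates with trivial intersection.
\end{lemma}

\begin{proof}
First take independent random conjugates of $101$ such subgroups. By Lemma~\ref{largesupport}, the expected number of elements of their intersection with fewer than $m/100$ fixed points is at most $m!\,m^{-1.01m}<1$. So some intersection $E$ has no such element. The number of orbits of $E$ is the average number of fixed points of its elements, and is therefore at least $m/100$. Call an orbit \emph{short} if its length is at most $200$. Fewer than $m/200$ orbits are not short, so the short orbits of $E$ cover at least $m/200$ points.

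Next take $200$ groups of the kind just constructed. Since $T$ is transitive on the subsets of each size, we can conjugate them so that every point lies in a short orbit of one of them. All orbits of their intersection are then short.

Finally take independent random conjugates of three groups whose orbits are all short. The expected number of pairs of distinct points which lie in a common orbit of each of the three is at most $m^2(200/m)^3<1$. So for some choice the intersection fixes every point. We have used $101\cdot200\cdot3=60600$ subgroups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
Let the family $H_1,\dots,H_r$ have weight $W$. We show that it has the required conjugates once $W$ exceeds a suitable absolute constant.

{\sc Case 1. $|T|$ is bounded.}\quad At least $W$ of the $H_i$ are proper subgroups. A proper subgroup has trivial core, so some conjugate of it fails to contain any given nontrivial subgroup. Choosing the conjugates one at a time, we can therefore at least halve the order of the intersection at each step, until it is trivial. Thus $W\ge\log|T|$ suffices. This case covers the sporadic groups and all groups too small for the preceding lemmas. \eoc

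{\sc Case 2. $T$ is of Lie type.}\quad Choose $g_1,\dots,g_r$ independently and uniformly at random. By Lemma~\ref{fpr}, the expected number of nontrivial elements of $\bigcap_iH_i^{g_i}$ is
\[
 \sum_{x\ne1}\prod_i\fpr(x,H_i)\le\sum_{\mathcal K}|\mathcal K|^{1-\varepsilon W/8},
\]
where $\mathcal K$ runs over the nontrivial conjugacy classes. By Lemma~\ref{lie}(c) there are at most $q^{4\ell}$ of these, each of size at least $q^{\varepsilon\ell}$. So the expectation is less than $1$ when $\varepsilon W/8>1+4/\varepsilon$. \eoc

{\sc Case 3. $T$ is alternating.}\quad If $W\ge131\cdot60600$, then the family splits into $60600$ families, each of weight at least $130$. Apply Lemma~\ref{nothree} to each of these, and Lemma~\ref{finish} to the resulting intersections.
\end{proof}

\section{Proofs of Theorems~\ref{semisimple} and~\ref{main}}

Let $N=T_1\times\dots\times T_k$ be a product of nonabelian simple groups, with projections $\pi_i\colon N\to T_i$. For $I\subseteq\{1,\dots,k\}$ write $N_I=\prod_{i\in I}T_i$. If $K\le N$, then $\pi_i(K)$ may be far larger than $K\cap T_i$; for a diagonal subgroup these groups are $T_i$ and $1$. The next lemma removes this discrepancy, at the cost of dividing the factors into four classes.

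\begin{lemma}\label{unlink}
Let $K\le N$, and let $A$ be as in Theorem~\textup{\ref{factors}}. Then $\{1,\dots,k\}$ has a partition into at most four parts such that, for each part $I$ and each $i\in I$,
\[
 \log|T_i:\pi_i(K\cap N_I)|\ge\frac{\log|T_i:K\cap T_i|}{A+1}.
\]
\end{lemma}

\begin{proof}
Put $R_i=\pi_i(K)$ and $S_i=K\cap T_i$. For $j\ne i$ put $M_{ij}=\pi_i(K\cap\ker\pi_j)$. The subgroups $S_i$ and $M_{ij}$ are normal in $R_i$. For each $i$ fix a chief series of $R_i$ passing through $S_i$, and let $\mathcal F_i$ be the set of its nonabelian factors $X/Y$ with $S_i\le Y$. We claim that
\begin{equation}\label{E4}
 \text{for each $X/Y\in\mathcal F_i$ there exists $j\ne i$ such that $M_{ij}\cap X\le Y$.}
\end{equation}

If $k=1$, then $\mathcal F_1$ is empty, so let $k\ge2$ and suppose that \eqref{E4} fails for $X/Y$. Since $X/Y$ is a chief factor, $(M_{ij}\cap X)Y=X$ for all $j\ne i$. Call a normal subgroup $L$ of $K$ \emph{full} if $\pi_i(L)Y=X$. Then
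\[
 L_j=\{g\in K\cap\ker\pi_j:\pi_i(g)\in X\}
\]
is full for each $j\ne i$. If $L$ and $L'$ are full, then so is $[L,L']$, because $X/Y$ is perfect. As $[L,L']\le L\cap L'$, the subgroup $L\cap L'$ is also full. Hence $\bigcap_{j\ne i}L_j$ is full. But this subgroup lies in $K\cap T_i=S_i\le Y$, a contradiction. This proves \eqref{E4}.

Assign to each member of $\mathcal F_i$ one index $j$ as in \eqref{E4}. Let $v_{ij}$ be the sum of $\log|X/Y|$ over the members of $\mathcal F_i$ assigned to $j$, and put
\[
 v_i=\sum_{j\ne i}v_{ij},\qquad u_i=\log|T_i:R_i|.
\]
Since $a(T_i)=1$, Theorem~\ref{factors}(a) gives $\log a(R_i/S_i)\le\log a(R_i)\le Au_i$. Therefore
\begin{equation}\label{E5}
 \log|T_i:S_i|=u_i+v_i+\log a(R_i/S_i)\le(A+1)u_i+v_i.
\end{equation}

Take the partition given by Lemma~\ref{majority} for the numbers $v_{ij}$. Let $i$ lie in the part $I$, and put $Q_i=\pi_i(K\cap N_I)$. If $j\notin I$, then $Q_i\le M_{ij}$, and so $Q_i\cap X\le Y$ for every $X/Y\in\mathcal F_i$ assigned to $j$. Now $|R_i:Q_i|$ is the product of the indices $|X:(Q_i\cap X)Y|$ over all factors $X/Y$ of the chief series. Hence
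\[
 \log|T_i:Q_i|\ge u_i+\sum_{j\notin I}v_{ij}\ge u_i+\frac{v_i}{2}.
\]
As $A\ge1$, comparison with \eqref{E5} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{semisimple}]
Let $K=N_\alpha$ be a point stabiliser, so that $n_i=|T_i:K\cap T_i|$. The group $T_i$ is nontrivial and normal in the transitive group $N$, so $n_i>1$. A base for $N$ is also a base for $T_i$, whence $|T_i|\le n_i^{b(N)}$. This proves the lower bound.

For the upper bound, take the partition given by Lemma~\ref{unlink} and put $r=\lceil C_1(A+1)\beta\rceil$. Fix a part $I$, and for $i\in I$ let $Q_i=\pi_i(K\cap N_I)$. Then
\[
 r\log|T_i:Q_i|\ge\frac{r\log n_i}{A+1}\ge C_1\log|T_i|.
\]
By Theorem~\ref{simple}, there exist $t_{i1},\dots,t_{ir}\in T_i$ such that $\bigcap_jQ_i^{t_{ij}}=1$. Put $t_j=(t_{ij})_{i\in I}\in N_I$ and $\Lambda=\{\alpha^{t_1},\dots,\alpha^{t_r}\}$. The pointwise stabiliser of $\Lambda$ in $N_I$ is $\bigcap_j(K\cap N_I)^{t_j}$, which projects trivially to every $T_i$. So $\Lambda$ is a base for the normal subgroup $N_I$.

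Choose $x,y\in N_I$ such that $\pi_i(x)$ and $\pi_i(y)$ generate $T_i$ for every $i\in I$. By Lemma~\ref{translate}, an element $g\in N$ fixing $\Lambda\cup\Lambda^x\cup\Lambda^y$ pointwise commutes with $x$ and $y$. Hence $\pi_i(g)=1$ for all $i\in I$. The union of these sets over the four parts is a base for $N$, so $b(N)\le12r$. Since $\beta\ge1$, the theorem follows.
\end{proof}

In the last step we use a distinguishing colouring of the simple factors, an idea which comes from the primitive case~\cite{BS,DHM}.

\begin{proof}[Proof of Theorem~\ref{main}]
Only the upper bound needs proof. Let $N$ be a transitive minimal normal subgroup of $G$, and let $\alpha$ be a point.

{\sc Case 1. $N$ is abelian.}\quad Here $N$ is regular and $G_\alpha$ acts irreducibly on $N$. So $G$ is primitive, and Lemma~\ref{known}(a) applies. \eoc

{\sc Case 2. $N$ is nonabelian.}\quad Identify $N$ with $T^k$, where $T$ is nonabelian simple. Let $P\le\sym_k$ be the transitive group induced by $G$ on the factors $T_1,\dots,T_k$. Then $|G|\ge|T|^k|P|$, and conjugation maps $G$ into $\Aut(T)\wr P$. The factors are conjugate in $G$, so their orbits all have the same length $m$. As $N_\alpha$ contains $\prod_i(N_\alpha\cap T_i)$, we have $n\le m^k$. By Theorem~\ref{semisimple}, the group $N$ has a base $\Lambda$ with
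\begin{equation}\label{E6}
 |\Lambda|\le C_2\frac{\log|T|}{\log m}\le C_2\frac{k\log|T|}{\log n}.
\end{equation}

We next find a small subset of $N$ whose centraliser in $G$ is $C_G(N)$. Let $T=\langle s,t\rangle$, and put $x=(s,\dots,s)$ and $y=(t,\dots,t)$. An element of $\Aut(T)\wr P$ which fixes $x$ and $y$ has all its $\Aut(T)$-components trivial, so it merely permutes the coordinates by some $\sigma\in P$.

Take a colouring of $\{1,\dots,k\}$ with $d(P)$ colours which is preserved only by the identity of $P$. Put $e=\lceil\log d(P)/\log|T|\rceil$, and label the colours by distinct elements of $T^e$. For $1\le l\le e$, let $z_l\in N$ have as its $i$th coordinate the $l$th entry of the label of the colour of $i$. If $\sigma$ fixes $z_1,\dots,z_e$, then it preserves the colouring, and so $\sigma=1$. Thus an element of $G$ commuting with $x,y,z_1,\dots,z_e$ centralises $N$.

By Lemma~\ref{translate}, an element of $G$ which fixes
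\[
 \Lambda\cup\Lambda^x\cup\Lambda^y\cup\Lambda^{z_1}\cup\dots\cup\Lambda^{z_e}
\]
pointwise centralises $N$. It also fixes a point, and $N$ is transitive, so it is the identity. Hence $b(G)\le(e+3)|\Lambda|$. Since $|T|\ge60$, Lemma~\ref{known}(b) gives
\[
 e+3\le4+\frac{\log48+\frac1k\log|P|}{\log|T|}\le5+\frac{\log|P|}{k\log|T|}.
\]
Combining this with \eqref{E6}, we conclude that
\[
 b(G)\le C_2\,\frac{5k\log|T|+\log|P|}{\log n}\le5C_2\,\frac{\log|G|}{\log n}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:semi}
Let $G$ be semiprimitive of degree $n$, and let $M$ be maximal among its intransitive normal subgroups. Then $G/M$ acts faithfully and quasiprimitively on the $n/|M|$ orbits of $M$; see the proof of \cite[Theorem 1.7(b)]{GPRV}. Take a base for this action and choose one point from each orbit in it. The pointwise stabiliser of the chosen points lies in the semiregular group $M$, and so is trivial. Therefore
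\[
 b(G)\le C\,\frac{\log|G|}{\log(n/|M|)}.
\]
This is a bound of Pyber's form whenever $|M|\le n^{1-\eta}$ for a fixed $\eta>0$.
\end{remark}

\section{Examples for Theorems~\ref{main} and~\ref{simple}}

The first example shows that Theorem~\ref{main} cannot be obtained by applying the primitive case to a quotient action.

\begin{example}\label{ex:tuples}
Let $m\ge10$ be even, and let $G=\alt_m$ act on the ordered tuples of $m/2$ distinct points. This action is quasiprimitive. Two disjoint tuples form a base, so $b(G)=2$.

A point stabiliser $H$ is the alternating group on a set $\Delta$ of size $m/2$. A maximal subgroup of $G$ containing $H$ contains a $3$-cycle, so by Jordan's theorem it is not primitive. If it is transitive, then $\Delta$ must be one of its blocks. So it is the stabiliser of a subset or of a partition into two halves, and its index is at most $2^m$. Every primitive quotient action of $G$ therefore has base size at least $\log(m!/2)/m$, which tends to infinity with $m$.

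Moreover, the supports of $r$ independent random conjugates of $H$ have on average $m/2^r$ points in common, and any three common points support a $3$-cycle in the intersection. So about $\log m$ random conjugates are needed, although two well-chosen ones suffice.
\end{example}

The second example shows that Pyber's bound, unlike the bound on composition length, does not extend to all transitive groups in which no nontrivial subnormal subgroup fixes a point.

\begin{example}\label{ex:fail}
Let $m\ge5$, let $Z$ be a cyclic group of order $m!$ acting regularly on itself, and let $G=\alt_m\times Z$ act on $\{1,\dots,m\}\times Z$. The degree is $n=m\cdot m!$, so $\log|G|/\log n<2$. However, $b(G)=m-2$. A point stabiliser is a proper subgroup of the simple group $\alt_m$, so it contains no nontrivial subnormal subgroup of $G$. By Theorem~\ref{factors}(c), the group $G$ does satisfy $c(G)\le\frac83\log n-\frac43$.
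\end{example}

\end{document}
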